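\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\crochet}[1]{{\langle #1 \rangle}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\phi}{\varphi}

\title{An Elementary Proof of Biggins' Theorem for~Branching~L\'evy~Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

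\maketitle

\begin{abstract}
Bertoin and Mallein characterized the uniform integrability of the additive martingale $W$ of a branching L\'evy process in terms of its triplet $(\sigma^2,a,\Lambda)$. Their proof goes through a spinal decomposition in continuous time, obtained by approximation. We give a proof which needs neither. The compensation formula for the births of the initial particle, together with the concavity of the logarithm, shows that their integral condition on $\Lambda$ holds exactly when $W_1\in L\log L$. The theorem then follows from Biggins' criterion for branching random walks, of which a short proof is included.
\end{abstract}

\section{Introduction and main result}

Let us first fix the notation, which is that of \cite{BM18}. A configuration of particles is a non-increasing sequence $\x=(x_k)_{k\geq1}$ in $[-\infty,\infty)$ that tends to $-\infty$, and $\calP$ is the set of configurations. Entries equal to $-\infty$ stand for absent particles and contribute nothing to sums over particles. We regard $\x$ as a point measure on $\R$ and write $\crochet{\x,g}=\sum_k g(x_k)$. We also set $\e_z(x)=\e^{zx}$, which is understood to be $0$ at $x=-\infty$, even for $z=0$. A parameter $\theta\geq0$ is fixed throughout.

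Consider a branching random walk $(Z_n)_{n\geq0}$ started from one particle at the origin, and let $\pi$ be the law of $Z_1$. Suppose that
\[
 m(\theta)\coloneqq\int_\calP\crochet{\x,\e_\theta}\,\pi(\dd\x)
 \quad\text{and}\quad
 m'(\theta)\coloneqq\int_\calP\sum_k x_k\e^{\theta x_k}\,\pi(\dd\x)
\]
converge absolutely and that $m(\theta)>0$. Then $W_n\coloneqq m(\theta)^{-n}\crochet{Z_n,\e_\theta}$ is a nonnegative martingale, with limit $W_\infty$. We call the process \emph{trivial} if, almost surely, $Z_1$ has a single atom and $W_1=1$. \emph{Biggins' criterion} \cite{Big77,Lyo97} states that, outside the trivial case, $(W_n)$ is uniformly integrable if
\begin{equation}\label{biggins}
 \theta m'(\theta)/m(\theta)<\log m(\theta)
 \quad\text{and}\quad
 \E(W_1\log^+W_1)<\infty,
\end{equation}
and that $W_\infty=0$ a.s.\ otherwise.

Branching L\'evy processes, introduced in \cite{BM19}, are the counterpart of branching random walks in continuous time. Such a process $(Z_t)_{t\geq0}$ is specified by a Gaussian coefficient $\sigma^2\geq0$, a drift $a\in\R$, and a sigma-finite measure $\Lambda$ on $\calP$ which does not charge $(0,-\infty,-\infty,\ldots)$ and satisfies
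\begin{equation}\label{H1}
 \int_\calP\Big(1\wedge x_1^2+\ind{x_1>1}\e^{\theta x_1}+\sum_{k\geq2}\e^{\theta x_k}\Big)\Lambda(\dd\x)<\infty.
\end{equation}
At rate $\Lambda(\dd\x)$, a particle at $y$ jumps to $y+x_1$ and places children at $y+x_2,y+x_3,\ldots$. Birth times may be dense. We recall from \cite{BM19} that the skeleton $(Z_n)_{n\geq0}$ is a branching random walk, and that for $\Re z=\theta$,
\begin{equation}\label{mean}
 \E\crochet{Z_t,\e_z}=\e^{t\kappa(z)}
\end{equation}
(Theorem 1.1(ii) there), where
\[
 \kappa(z)\coloneqq\frac{\sigma^2z^2}{2}+az+\int_\calP\big(\crochet{\x,\e_z}-1-zx_1\ind{|x_1|<1}\big)\Lambda(\dd\x).
\]
As in \cite{BM18}, we assume that
\[
 \kappa'(\theta)\coloneqq\sigma^2\theta+a+\int_\calP\Big(\sum_{k\geq1}x_k\e^{\theta x_k}-x_1\ind{|x_1|<1}\Big)\Lambda(\dd\x)
\]
is well defined and finite, that is,
\begin{equation}\label{H2}
 \int_\calP\sum_{k\geq1}|x_k|\e^{\theta x_k}\ind{|x_k|\geq1}\,\Lambda(\dd\x)<\infty.
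\end{equation}

The aim of this note is to give a simpler proof of the following result of Bertoin and Mallein \cite[Theorem 1.1]{BM18}.

\begin{theorem}\label{T}
Let $Z$ be a non-trivial branching L\'evy process satisfying \eqref{H1} and \eqref{H2}, and set $W_t\coloneqq\e^{-t\kappa(\theta)}\crochet{Z_t,\e_\theta}$. If
\begin{equation}\label{cond1}
 \theta\kappa'(\theta)<\kappa(\theta)
\end{equation}
and
\begin{equation}\label{cond2}
 \int_\calP\crochet{\x,\e_\theta}\big(\log\crochet{\x,\e_\theta}-1\big)^+\Lambda(\dd\x)<\infty,
\end{equation}
then the martingale $(W_t)_{t\geq0}$ is uniformly integrable. If either condition fails, then $W_\infty=0$ a.s., and so $W$ is not uniformly integrable.
\end{theorem}

\begin{remark}
In the trivial case, for instance when $Z_t=\delta_{at}$, one has $W\equiv1$ although $\theta\kappa'(\theta)=\kappa(\theta)$. This case must therefore be read as excluded in \cite{BM18} as well.
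\end{remark}

The proof in \cite{BM18} adapts the method of Lyons \cite{Lyo97}. One builds a second particle system, with a spine, and identifies its law with that of $Z$ tilted by $W$. This identification relies on the spinal decomposition of branching Markov processes and on an approximation by systems with finite birth intensity. One then studies Poissonian integrals along the spine in large time, and appeals to Biggins' criterion when \eqref{cond1} fails. Iksanov and Mallein \cite{IM19} combined the same decomposition with results on L\'evy-type perpetuities, and obtained a criterion that also applies without \eqref{H2}. We do not consider that extension here.

Bertoin and Mallein observed that their theorem would follow at once from Biggins' criterion if one knew the next statement. They left that route aside because the law of $Z_1$ is not explicit. We shall see that the statement has a short direct proof.

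\begin{proposition}\label{P}
Under \eqref{H1} and \eqref{H2}, condition \eqref{cond2} is equivalent to $\E(W_1\log^+W_1)<\infty$.
\end{proposition}

The idea is to add up the contributions to $W_t$ of the children of the initial particle in the order of their births. Each contribution is a multiple of a copy of $W$ at an earlier time, and the children born before time $1$ have an expected total weight strictly less than $1$. A truncated $L\log L$ moment of $W$ on $[0,1]$ is then at most a constant plus a fraction of itself.

For continuous-time Galton--Watson processes, Proposition~\ref{P} is classical; see \cite[Chapter III]{AN72}. The closest result that we know of is due to Ren, Song and Zhang \cite[Section 3.2]{RSZ25}. They treat more general moments, but assume that the branching rate is finite and that $\kappa$ is finite in a neighborhood of $\theta$. Their proof uses the first branching time, Laplace transforms and a Tauberian theorem, and involves a similar contraction. Here there need not be a first branching time, and no exponential moment of order larger than $\theta$ is available.

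\section{Proofs}

After recalling how $Z$ is constructed and recording three simple lemmas, we prove Proposition~\ref{P} and Theorem~\ref{T}. We end with a proof of Biggins' criterion, so that no $L\log L$ theorem is taken for granted.

The construction in \cite{BM19} starts from a Brownian motion $B$ and an independent Poisson point process $\calN$ with intensity $\dd s\,\Lambda(\dd\x)$. The initial particle follows the L\'evy process $\xi$, possibly killed, which has Brownian part $\sigma B$, drift $a$, and a jump $x_1$ at each atom $(s,\x)$ of $\calN$, the jumps in $(-1,1)$ being compensated. At such an atom, independent copies of $Z$ start from the positions $\xi_{s-}+x_k$, $k\geq2$. We set
\[
 Y_s\coloneqq\e^{\theta\xi_s-s\kappa(\theta)},\qquad
 v(\x)\coloneqq\sum_{k\geq2}\e^{\theta x_k},\qquad
 b\coloneqq\int_\calP v\,\dd\Lambda<\infty.
\]
By the L\'evy--Khintchine formula, $\E(Y_s)=\e^{-bs}$. It will be convenient to replace $w\log^+w$ by the convex function
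\[
 \phi(w)\coloneqq w\log(1+w),
\]
which differs from it by at most $w$.

\begin{lemma}\label{LJ}
Condition \eqref{cond2} holds if and only if $J\coloneqq\int_\calP\phi(v)\,\dd\Lambda$ is finite.
\end{lemma}

\begin{proof}
The function $\psi(w)=w(\log w-1)^+$ is non-decreasing and satisfies $\phi(w)-2w\leq\psi(w)\leq\phi(w)$. Since $\crochet{\x,\e_\theta}=\e^{\theta x_1}+v$ and $\phi(2v)\leq4\phi(v)$,
\[
 \phi(v)-2v\leq\psi(\crochet{\x,\e_\theta})\leq\psi(2\e^{\theta x_1})+4\phi(v).
\]
Finally, $\psi(2\e^{\theta x_1})\leq2\theta x_1\e^{\theta x_1}\ind{\theta x_1>1-\log2}$ is $\Lambda$-integrable by \eqref{H1} and \eqref{H2}.
\end{proof}

The second lemma is the usual many-to-one formula at a fixed time.

\begin{lemma}\label{Lmean}
There is an integrable L\'evy process $\eta$ with $\E(\eta_1)=\kappa'(\theta)$ such that
$\E\crochet{Z_t,g\,\e_\theta}=\e^{t\kappa(\theta)}\E g(\eta_t)$ for all $t\geq0$ and all measurable $g\geq0$. In particular,
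\[
 c\coloneqq1+\sup_{s\leq1}\E\phi(Y_s)<\infty.
\]
\end{lemma}

\begin{proof}
We have
\[
 \kappa(\theta+ir)-\kappa(\theta)=i\kappa'(\theta)r-\frac{\sigma^2r^2}{2}+\int_\calP\sum_{k\geq1}\e^{\theta x_k}\big(\e^{irx_k}-1-irx_k\big)\Lambda(\dd\x).
\]
By \eqref{H1} and \eqref{H2}, this is the characteristic exponent of an integrable L\'evy process with mean $\kappa'(\theta)$; see \cite[Section 25]{Sato}. The identity follows from \eqref{mean} and the uniqueness of Fourier transforms. Keeping only the initial particle in $Z_s$, we get $\E\phi(Y_s)\leq\E\log(1+\e^{\theta\eta_s-s\kappa(\theta)})\leq1+\E|\theta\eta_s-s\kappa(\theta)|$, which is bounded on $[0,1]$.
\end{proof}

\begin{lemma}\label{LJensen}
Let $U,U_1,U_2,\ldots$ be i.i.d.\ nonnegative variables with mean $1$, let $p_i\geq0$ be numbers with finite sum $p$, and set $S=\sum_ip_iU_i$. For every concave non-decreasing $f:\R_+\to\R_+$,
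\[
 \E\big(Sf(S)\big)\leq\sum_ip_i\E\big(Uf(p-p_i+p_iU)\big).
\]
\end{lemma}

\begin{proof}
Write $\E(Sf(S))=\sum_ip_i\E(U_if(S))$, and apply Jensen's inequality to the $i$-th term conditionally on $U_i$.
\end{proof}

We can now carry out the main step.

\begin{proof}[Proof of Proposition~\ref{P}]
By Lemma~\ref{LJ}, we have to show that $\E\phi(W_1)<\infty$ if and only if $J<\infty$.

Fix $t\leq1$. For an atom $(s,\x)$ of $\calN$ with $s\leq t$, let $W^{s,k}$ be the copy of $W$ generated by the child with index $k$, and put $D_s\coloneqq\sum_{k\geq2}\e^{\theta x_k}W^{s,k}_{t-s}$. By construction,
\[
 W_t=Y_t+A_t,\qquad\text{where}\quad A_r\coloneqq\sum_{s\leq r}Y_{s-}D_s\quad(r\leq t),
\]
the sum being over the atoms of $\calN$. We regard the processes $(W^{s,k})_{k\geq2}$ as an independent mark of the atom $(s,\x)$, revealed in full at time $s$. Then $Y$ and $A$ are adapted to the filtration of $B$ and the marked Poisson process. The compensation formula gives, for measurable $F,G\geq0$,
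\begin{equation}\label{comp}
 \E\sum_{s\leq t}F(Y_{s-},A_{s-})\,G(D_s)=\int_0^t\E F(Y_s,A_s)\int_\calP\E G(D_{s,\x})\,\Lambda(\dd\x)\,\dd s.
\end{equation}
Here $D_{s,\x}\coloneqq\sum_{k\geq2}\e^{\theta x_k}U_k$, where the $U_k$ are i.i.d.\ copies of $W_{t-s}$. Note that $\E(D_{s,\x})=v(\x)$.

\medskip
\emph{Lower bound.} Take $t=1$. As $\phi$ is increasing, superadditive and convex, \eqref{comp} and Jensen's inequality yield
\[
 \E\phi(W_1)\geq\E\sum_{s\leq1}\phi(Y_{s-}D_s)\geq\E\sum_{s\leq1}(1\wedge Y_{s-})^2\phi(D_s)\geq J\int_0^1\E\big((1\wedge Y_s)^2\big)\dd s.
\]
The second inequality uses $\log(1+yw)\geq y\log(1+w)$ for $0\leq y\leq1$. The last integral is positive since $\E(Y_s)>0$. Thus $\E\phi(W_1)<\infty$ implies $J<\infty$.

\medskip
\emph{Upper bound.} Assume that $J<\infty$. For $K>0$, set
\[
 \ell(w)\coloneqq K\wedge\log(1+w),\qquad\phi_K(w)\coloneqq w\ell(w),\qquad H\coloneqq\sup_{r\leq1}\E\phi_K(W_r)\leq K.
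\]
The function $\ell$ is concave and non-decreasing. For $u,y,w\geq0$, it satisfies
\begin{equation}\label{ell}
 u\,\ell(u+w)\leq\phi_K(u)+w
 \qquad\text{and}\qquad
 \ell(u+yw)\leq\ell(u+y)+\ell(w),
\end{equation}
because $\ell(u+w)-\ell(u)\leq w/(1+u)$ and $1+u+yw\leq(1+u+y)(1+w)$.

The first inequality shows that $\phi_K(u+w)-\phi_K(u)\leq w+w\,\ell(u+w)$. As $A$ is a non-decreasing pure-jump process and $\phi_K$ is locally Lipschitz, $\phi_K(A_t)$ is the sum of the jumps of $\phi_K(A)$. We apply this bound to each jump of $A$, and once more to pass from $A_t$ to $A_t+Y_t$. With the second inequality in \eqref{ell}, we obtain
\begin{equation}\label{path}
 \phi_K(W_t)\leq W_t+Y_t\,\ell(Y_t+A_t)+\sum_{s\leq t}Y_{s-}\ell(Y_{s-}+A_{s-})D_s+\sum_{s\leq t}Y_{s-}\phi_K(D_s).
\end{equation}
Since $\E(A_s)\leq\E(W_t)=1$, the first inequality in \eqref{ell} also gives
\[
 \E\big(Y_s\,\ell(Y_s+A_s)\big)\leq\E\phi(Y_s)+\E(A_s)\leq c,\qquad s\leq t.
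\]
The second one, combined with Lemma~\ref{LJensen}, gives
\[
 \E\phi_K(D_{s,\x})\leq\sum_{k\geq2}\e^{\theta x_k}\E\Big(U_k\big(\ell(v(\x))+\ell(U_k)\big)\Big)\leq\phi(v(\x))+v(\x)H.
\]
We now take expectations in \eqref{path} and use \eqref{comp}:
\[
 \E\phi_K(W_t)\leq1+c+cb+\int_0^t\e^{-bs}(J+bH)\,\dd s\leq1+c+cb+J+(1-\e^{-b})H.
\]
This holds for every $t\leq1$, and $H$ is finite, so $H\leq\e^b(1+c+cb+J)$. The bound does not depend on $K$, and $\E\phi(W_1)<\infty$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
By Lemma~\ref{Lmean}, the skeleton $(Z_n)$ has $m(\theta)=\e^{\kappa(\theta)}$ and $m'(\theta)=\kappa'(\theta)m(\theta)$, with absolute convergence. By Proposition~\ref{P}, \eqref{biggins} therefore amounts to \eqref{cond1} and \eqref{cond2}. It remains to apply Biggins' criterion: $(W_t)$ and $(W_n)$ have the same limit, and $(W_t)$ is uniformly integrable whenever $(W_n)$ is, since $W_t$ is a conditional expectation of $W_{\lceil t\rceil}$.
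\end{proof}

A reader willing to quote Biggins' criterion may stop here. The proof below is assembled from known ideas. Its first half is the estimate of Lyons \cite{Lyo97}, written as an induction. The second half uses the affine equation solved by the size-biased limit, as in Liu \cite{Liu00} and Iksanov \cite{Iks04}. It concludes by integrating the difference of two variables with the same law, a device familiar from ergodic theory (see e.g.\ \cite{LPP95}).

\begin{proof}[Proof of Biggins' criterion]
Write $T_i=\e^{\theta x_i}/m(\theta)$, where $\x=Z_1$. Then
\begin{equation}\label{branch}
 W_{n+1}=\sum_iT_iW^{(i)}_n,
\end{equation}
where the $W^{(i)}$ are i.i.d.\ copies of $(W_n)$, independent of $Z_1$. Since $\E\sum_iT_i=1$, we can define the law of a pair $(M,Q)$ by
\[
 \E g(M,Q)=\E\sum_iT_i\,g(T_i,W_1-T_i).
\]
The variable $\log M$ is integrable, with mean $\mu\coloneqq\theta m'(\theta)/m(\theta)-\log m(\theta)$. Condition \eqref{biggins} says that $\mu<0$ and $\E\phi(W_1)<\infty$.

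\medskip
\emph{Sufficiency.} Let $(M_k,Q_k)_{k\geq1}$ be i.i.d.\ copies of $(M,Q)$, and set
\[
 R_n\coloneqq\sum_{k=1}^nM_1\cdots M_{k-1}Q_k+M_1\cdots M_n,\qquad R_0\coloneqq1.
\]
For $f$ as in Lemma~\ref{LJensen}, that lemma and \eqref{branch} give
\[
 \E\big(W_{n+1}f(W_{n+1})\big)\leq\E\big(W_nf(MW_n+Q)\big),
\]
with $(M,Q)$ independent of $W_n$. The function $w\mapsto f(Mw+Q)$ is again concave and non-decreasing, so $\E(W_nf(W_n))\leq\E f(R_n)$ by induction.

Under \eqref{biggins}, we have $\E\log(1+Q)\leq\E\phi(W_1)<\infty$. By the law of large numbers, $(1+Q_n)^{1/n}\to1$ and $(M_1\cdots M_n)^{1/n}\to\e^\mu<1$ a.s. Hence $R^*\coloneqq\sup_nR_n$ is finite a.s. Taking $f(w)=1\wedge(w/K)$, we get
\[
 \sup_n\E\big(W_n\ind{W_n\geq K}\big)\leq\E\big(1\wedge(R^*/K)\big)\xrightarrow[K\to\infty]{}0.
\]

\medskip
\emph{Necessity.} Suppose that $\E(W_\infty)>0$. Let $U$ and $U_i$ be the limits of $W$ and $W^{(i)}$, divided by $\E(W_\infty)$. Fatou's lemma in \eqref{branch} gives $U\geq\sum_iT_iU_i$, and equality holds a.s.\ because both sides have mean $1$. Put $C_i\coloneqq\sum_{j\neq i}T_jU_j$, and take $R>0$ and $(M,C)$ independent, with laws
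\[
 \E g(R)=\E\big(Ug(U)\big),\qquad\E g(M,C)=\E\sum_iT_i\,g(T_i,C_i).
\]
As $U_i$ is independent of $(T_i,C_i)$, we have for every bounded measurable $g$
\[
 \E g(R)=\E\sum_iT_iU_i\,g(T_iU_i+C_i)=\E g(MR+C).
\]
Choose $g=(-K)\vee(K\wedge\log)$. Then $g(MR+C)-g(R)$ has mean $0$ and is at least $-|\log M|$. Letting $K\to\infty$, Fatou's lemma gives $\E\log(M+C/R)\leq0$, that is,
\begin{equation}\label{key}
 \E\log\Big(1+\frac{C}{MR}\Big)\leq-\mu.
\end{equation}

Both parts of \eqref{biggins} follow from this inequality. First, $\mu\leq0$. If $\mu=0$, then $0=\E(C)=\E\sum_{i\neq j}T_iT_j$, so $Z_1$ has at most one atom and $\E(W_1\log W_1)=\mu=0$. Strict convexity forces $W_1=1$ a.s., which is the trivial case. Thus $\mu<0$.

Second, by \eqref{key} and independence, $\E\log(1+C/(Mr))<\infty$ for some number $r>0$. Since $1+M+C\leq(1+r)(1+M)(1+C/(Mr))$, it follows that $\E\log(1+M+C)<\infty$. On the other hand, when $T_i>0$, concavity gives
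\[
 \log(1+T_i+C_i)\geq\log\Big(1+\sum_jT_j\ind{U_j\geq1}\Big)\geq\log(1+W_1)\sum_j\frac{T_j}{W_1}\ind{U_j\geq1}.
\]
We multiply by $T_i$, sum over $i$ and take expectations, to find
\[
 \P(U\geq1)\,\E\phi(W_1)\leq\E\log(1+M+C)<\infty.
\]
As $\E(U)=1$, we have $\P(U\geq1)>0$, and hence $\E\phi(W_1)<\infty$.
\end{proof}

\end{document}
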